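\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.65cm,right=2.65cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[2][]{\|#2\|_{#1}}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Double-phase problems at resonance]{Existence and multiplicity for double-phase problems at resonance and without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

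\begin{abstract}
We study a superlinear double-phase problem with a real parameter $\lambda$. We find infinitely many solutions for every $\lambda$, with no condition at zero, if the asymmetry of the energy stays below a Bahri--Lions threshold along a sequence of radii. This holds for a generic lower order term. The proof rests on a sharp growth estimate for minimax levels that does not use Morse indices, and it extends the Bahri--Lions theorem to the $p$-Laplacian. We also weaken the conditions at zero under which Perera and Squassina found a nontrivial solution.
\end{abstract}

\maketitle

\section{Introduction}

Energies of the type
\[
D(u)=\int_\Omega\Big[\frac1p\,|\nabla u|^p+\frac{a(x)}q\,|\nabla u|^q\Big]dx
\]
have $p$-growth where the weight $a$ vanishes and $q$-growth elsewhere. They originate in Zhikov's work on composite materials \cite{Zh} and are a basic example of nonstandard growth in the sense of Marcellini \cite{Ma}. See \cite{CM} for the regularity of minimizers, \cite{CS} for eigenvalues, and \cite{CGHW,LD,PVV} for related boundary value problems.

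We consider the problem
\begin{equation}\label{P}\tag{$P$}
\left\{\begin{aligned}
-\divg\big(|\nabla u|^{p-2}\nabla u+a(x)|\nabla u|^{q-2}\nabla u\big)&=\lambda|u|^{p-2}u+|u|^{r-2}u+h(x,u)&&\text{in }\Omega\\
u&=0&&\text{on }\partial\Omega
\end{aligned}\right.
\end{equation}
in a bounded domain $\Omega\subset\R^N$, where $\lambda\in\R$,
\begin{equation}\label{exp}
1<p<N,\qquad p<q<r<p^*=\frac{Np}{N-p},\qquad 0\le a\in L^\infty(\Omega),
\end{equation}
and $h$ is a Carath\'eodory function with
\begin{equation}\label{h}
|h(x,t)|\le C\big(|t|^{\rho-1}+|t|^{\sigma-1}\big)\quad\text{for some }p<\sigma<\rho<r.
\end{equation}
Conditions involving $x$ are meant to hold almost everywhere. Put $H(x,t)=\int_0^th(x,s)\,ds$ and $G(x,t)=|t|^r/r+H(x,t)$. Let $(\lambda_k)$ be the eigenvalues of the $p$-Laplacian given by the cohomological index, see \eqref{lk}.

Perera and Squassina \cite[Theorem 1.1]{PS} assumed in addition that $\partial\Omega$ and $a$ are Lipschitz, $q<N$ and $q/p<1+1/N$. They found a nontrivial solution if $\lambda\notin\{\lambda_k\}_{k\ge1}$, or if $G\le0$ for small $|t|$, or if $G\ge c|t|^s$ for all $t$, with $c>0$ and $p<s<q$. For $a=0$, results of this kind are due to Degiovanni, Lancelotti and Perera \cite{DLP}. These results rest on a nontrivial critical group at zero. At resonance all such groups may vanish (Remark \ref{vanish}), and our main aim is to find solutions regardless of what happens at zero.

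We measure the asymmetry of the problem by
\[
\omega(R)=\sup\Big\{\Big|\int_\Omega\big[H(x,u)-H(x,-u)\big]dx\Big|:u\in L^r(\Omega),\ \norm[r]{u}\le R\Big\}.
\]
Set $\ell=q$ if
\begin{equation}\label{A}
a^{-m/(q-m)}\in L^1(\Omega)\quad\text{for some }m\in(1,q)\text{ with }\frac1m<\frac1r+\frac1N,
\end{equation}
which is true if $\inf a>0$, and set $\ell=p$ otherwise. By \eqref{exp}, the exponent
\[
\mu=r-\frac{N(r-\ell)}{\ell}
\]
lies in $(0,r)$. For $b\in L^\infty(\Omega)$ and $u\in W^{1,p}_0(\Omega)$, let
\[
Q_b(u)=\int_\Omega\Big[\frac{a(x)}q|\nabla u|^q-b(x)|u|^q\Big]dx\in(-\infty,+\infty].
\]
By a $\lambda$-eigenfunction we mean a nonzero $\varphi\in W^{1,p}_0(\Omega)$ with $-\Delta_p\varphi=\lambda|\varphi|^{p-2}\varphi$. Our main results are the following.

\begin{theorem}\label{main}
Assume \eqref{exp} and \eqref{h}. Then \eqref{P} has a nontrivial weak solution if one of the following holds, for some $\delta>0$ and $b\in L^\infty(\Omega)$ where these appear:
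\begin{enumerate}
\item $\lambda\notin\{\lambda_k\}_{k\ge2}$;
\item $h(x,-t)=-h(x,t)$ for $|t|\le\delta$;
\item $G(x,t)\le b(x)|t|^q$ for $|t|\le\delta$, and either $b=0$ or $Q_b>0$ on all $\lambda$-eigenfunctions;
\item $G(x,t)\ge b(x)|t|^q$ for $|t|\le\delta$, $Q_b<0$ on all $\lambda$-eigenfunctions, $\partial\Omega$ is Lipschitz, and $q<Np/(N-1)$;
\item $\liminf_{R\to\infty}R^{-\mu}\,\omega(R)=0$.
\end{enumerate}
\end{theorem}

Cases (1), (3) and (4) contain the three cases of \cite{PS}, see Remark \ref{compare}. In particular, $\lambda=\lambda_1$ needs no condition on $h$ beyond \eqref{h}. In case (5) much more is true, even if \eqref{h} is weakened to
\begin{equation}\label{hw}
|h(x,t)|\le h_0(x)+C|t|^{\rho-1},\qquad h_0\in L^{r/(r-1)}(\Omega),\quad 1\le\rho<r.
\end{equation}

\begin{theorem}\label{mult}
Assume \eqref{exp}, \eqref{hw} and $\liminf_{R\to\infty}R^{-\mu}\,\omega(R)=0$. Then, for every $\lambda\in\R$, problem \eqref{P} has a sequence of weak solutions whose energies tend to $+\infty$.
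\end{theorem}

Let $X$ be the Banach space of those $h$ satisfying \eqref{h}, with $\sigma$ and $\rho$ fixed, for which $h(x,t)=o(|t|^{\rho-1})$ as $|t|\to\infty$ uniformly in $x$. Its norm is the best constant in \eqref{h}. Any $h$ satisfying \eqref{h} belongs to $X$ once $\rho$ is slightly increased.

\begin{corollary}\label{cor}
Assume \eqref{exp} and \eqref{h}. Then \eqref{P} has infinitely many solutions for every $\lambda\in\R$ if one of the following holds:
\begin{enumerate}
\item[(a)] $H(x,t)-H(x,-t)=o(|t|^\mu)$ as $|t|\to\infty$ uniformly in $x$, as happens if $h$ is odd for large $|t|$;
\item[(b)] $a$ satisfies \eqref{A} and $\rho<r-N(r-q)/q$;
\item[(c)] $h$ belongs to a certain dense $G_\delta$ subset of $X$, which does not depend on $\lambda$.
\end{enumerate}
\end{corollary}

Part (b) asks nothing of $h$ beyond \eqref{h}, and it applies within the setting of \cite{PS}. An example is $N=3$, $a(x)=|x|$ and $(p,q,r,\rho)=(2,\,2.5,\,2.6,\,2.4)$, with $m=3/2$ in \eqref{A}. Taking $a=0$, $\lambda=0$ and $h=h(x)$ in Theorem \ref{mult}, so that $\omega(R)\le CR$, we also obtain the following.

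\begin{corollary}\label{BL}
Let $1<p<N$, $p<r<p(N-1)/(N-p)$ and $h\in L^{r/(r-1)}(\Omega)$. Then the equation $-\Delta_pu=|u|^{r-2}u+h(x)$ has infinitely many solutions in $W^{1,p}_0(\Omega)$.
\end{corollary}

For $p=2$ this is the theorem of Bahri and Lions \cite{BL}, see also Tanaka \cite{Ta}. To our knowledge this range had not been reached for all $p$. Earlier quasilinear results include \cite{CPS,CaS,LG}. In particular, Liu and Geng \cite{LG} improved the previously known estimate for part of the range by using Morse indices of a semilinear problem. We know of no earlier version of Theorem \ref{mult} for double-phase operators.

Theorem \ref{mult} follows the perturbation scheme of Bahri and Berestycki \cite{BB}, Struwe \cite{Str} and Rabinowitz \cite{Ra}, whose reach depends on a lower bound for minimax levels. In \cite{BL,Ta} the optimal bound comes from Morse index estimates, which are tied to $p=2$. We obtain it from the Borsuk--Ulam theorem and a nonlinear width estimate. Estimates of this type are known in approximation theory \cite{DHM,DKLT,Ste}, and we prove the version that we need. A generic multiplicity result for the Laplacian with a forcing term is due to Bahri \cite{Ba}. Case (2) of Theorem \ref{main} is a cohomological form of Borsuk's theorem on odd maps. For $\lambda=\lambda_1$, thresholds like $Q_b=0$ appear in the study of $(p,q)$-equations, see \cite{Bo} and its references.

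One would like to remove conditions (1)--(5) altogether. We neither prove nor disprove this. What remains are the values $\lambda=\lambda_k$, $k\ge2$, for terms $h$ that violate the conditions both at zero and at infinity. The question is close to the Bahri--Lions conjecture, discussed in \cite{MP}. The preprint \cite{LL} announces infinitely many solutions without symmetry for the Laplacian with $C^1$ nonlinearities. It does not treat quasilinear operators, and we make no use of it.

\section{Preliminaries and proofs}

\subsection{Variational setting}

The letters $C$ and $\kappa$ denote positive constants that may change from line to line. Let $W$ be the completion of $C_0^\infty(\Omega)$ in the norm
\[
\norm{u}=\norm[p]{\nabla u}+\norm[q]{a^{1/q}\nabla u},
\]
and let $B_\eps$ be its closed ball of radius $\eps$ about $0$. Since $q<p^*$, this is the space $W^{1,\mathcal H}_0(\Omega)$ of \cite{PS} with an equivalent norm. It is reflexive, being isomorphic to a closed subspace of $L^p\times L^q$, and
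\[
W^{1,q}_0(\Omega)\hookrightarrow W\hookrightarrow W^{1,p}_0(\Omega)\hookrightarrow L^r(\Omega),
\]
the last embedding being compact. If $\theta$ is Lipschitz and piecewise $C^1$ with $\theta(0)=0$, then $\theta(u)\in W$ for all $u\in W$. Indeed, if $u_n\to u$ with $u_n\in C_0^\infty(\Omega)$, then $\theta(u_n)$ is bounded in $W$ and tends to $\theta(u)$ in $L^p$.

Under \eqref{hw}, which follows from \eqref{h}, the weak solutions of \eqref{P} are the critical points of the $C^1$ energy
\[
\Phi(u)=D(u)-\frac1r\norm[r]{u}^r-K(u),\qquad K(u)=\int_\Omega\Big[\frac\lambda p|u|^p+H(x,u)\Big]dx,
\]
on $W$. We write $\Phi^c=\{\Phi\le c\}$. By the H\"older and Young inequalities, for every $\eps>0$,
\begin{equation}\label{K}
|K(u)|+|\langle K'(u),u\rangle|\le\eps\norm[r]{u}^r+C_\eps.
\end{equation}
Since $\langle D'(u),u\rangle\le qD(u)$ and $q<r$, there are $\kappa_0,C_0>0$ such that
\begin{equation}\label{AR}
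\langle\Phi'(u),u\rangle\le q\,\Phi(u)-\kappa_0\norm[r]{u}^r+C_0\qquad\forall u\in W.
\end{equation}
Under \eqref{h} we also use the functionals
\[
\Phi_\pm(u)=D(u)-\frac1r\norm[r]{u^\pm}^r-K(\pm u^\pm),\qquad u^\pm=\max\{\pm u,0\}.
\]
Testing with $u^\mp$ shows that their critical points have constant sign and solve \eqref{P}.

\subsection{Palais--Smale condition}

\begin{lemma}\label{PS}
Let $f$ be a Carath\'eodory function with $|f(x,t)|\le h_0(x)+C|t|^{r-1}$, and let $F$ be its primitive in $t$. Then every bounded Palais--Smale sequence of $D(u)-\int_\Omega F(x,u)\,dx$ has a convergent subsequence. Moreover, $\Phi$ and $\Phi_\pm$ satisfy the Palais--Smale condition.
\end{lemma}

\begin{proof}
For the first claim we argue as in \cite[Section 2.2]{PS}. Along a subsequence, $u_j\to u$ weakly in $W$ and strongly in $L^r$, so $\langle D'(u_j)-D'(u),u_j-u\rangle\to0$. By H\"older's inequality, this forces $\norm[p]{\nabla u_j}\to\norm[p]{\nabla u}$ and $\norm[q]{a^{1/q}\nabla u_j}\to\norm[q]{a^{1/q}\nabla u}$. Uniform convexity gives $u_j\to u$ in $W$.

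For a Palais--Smale sequence of $\Phi$, \eqref{AR} gives $\norm[r]{u_j}^r\le C+o(\norm{u_j})$. Hence $D(u_j)\le C+o(\norm{u_j})$ by \eqref{K}. Since $D(u)\ge\kappa\norm{u}^p-C$, the sequence is bounded. For $\Phi_\pm$, replace $\norm[r]{u}$ by $\norm[r]{u^\pm}$ in \eqref{AR} and in this argument.
\end{proof}

\subsection{Regularity estimates}

\begin{proposition}\label{sup}
Let $|f(x,t)|\le A(|t|^{p-1}+|t|^{r-1})$ and $\delta>0$. There is $\eps>0$, depending on $f$ only through $A$, such that every weak solution $u\in W$ of $D'(u)=f(x,u)$ with $\norm[r]{u}\le\eps$ satisfies $|u|\le\delta$.
\end{proposition}

\begin{proof}
We use De Giorgi's iteration. Put $k_j=\delta(1-2^{-j-1})$, $u_j=(|u|-k_j)^+$ and $y_j=\norm[r]{u_j}^r$. On $\{|u|>k_{j+1}\}$ we have $|f(x,u)|\le C|u|^{r-1}$ and $|u|\le2^{j+3}u_j$. Testing with $u_{j+1}\sgn u$ gives $\norm[p]{\nabla u_{j+1}}^p\le C2^{jr}y_j$. By the Sobolev inequality, $y_{j+1}\le C2^{jr^2/p}y_j^{r/p}$. Since $r>p$, it follows that $y_j\to0$ if $y_0$ is small enough.
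\end{proof}

The next estimate is needed only in case (4). Its proof uses the translation method of Savar\'e \cite{Sa}.

\begin{proposition}\label{grad}
Let $\partial\Omega$ be Lipschitz and $p\le s<Np/(N-1)$. The solutions $v\in W^{1,p}_0(\Omega)$ of $-\Delta_pv=f$ with $\norm[\infty]{f}\le1$ form a bounded subset of $W^{1,s}_0(\Omega)\cap L^\infty(\Omega)$.
\end{proposition}

\begin{proof}
Comparison with the radial solution of $-\Delta_pz=1$ in a ball containing $\Omega$ bounds $\norm[\infty]{v}$, and testing with $v$ bounds $\norm[p]{\nabla v}$. Extend $v$ by zero. Let $E(w)=\int_\Omega(|\nabla w|^p/p-fw)\,dx$ and $V(z)=|z|^{(p-2)/2}z$. The standard inequality
\[
\tfrac1p|z'|^p-\tfrac1p|z|^p-|z|^{p-2}z\cdot(z'-z)\ge\kappa|V(z')-V(z)|^2
\]
gives $E(w)-E(v)\ge\kappa\norm[2]{V(\nabla w)-V(\nabla v)}^2$ for all $w\in W^{1,p}_0(\Omega)$.

Each $x_0\in\overline\Omega$ admits $R>0$ and an open cone $\Sigma$ such that $x+y\notin\Omega$ whenever $|x-x_0|<2R$, $x\notin\Omega$, and $y\in\Sigma$ is small. Take a smooth cutoff $0\le\eta\le1$ supported in $\{|x-x_0|<2R\}$ and equal to $1$ for $|x-x_0|\le R$. For small $y\in\Sigma$, the diffeomorphism $x\mapsto x+\eta(x)y$ maps $\R^N\setminus\Omega$ into itself. Thus $w(x)=v(x+\eta(x)y)$ belongs to $W^{1,p}_0(\Omega)$. We have $\norm[p]{\nabla w}^p\le(1+C|y|)\norm[p]{\nabla v}^p$ and $\norm[p]{w-v}\le C|y|$, so $E(w)-E(v)\le C|y|$. Therefore
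\[
\int_{|x-x_0|<R}\big|V(\nabla v(x+y))-V(\nabla v(x))\big|^2dx\le C|y|.
\]
Every vector $y$ is a difference of two vectors of $\Sigma$ of length at most $C|y|$. So the same bound holds for all small $y$, with $R/2$ in place of $R$. By a finite covering, $V(\nabla v)$ is bounded in $B^{1/2}_{2,\infty}(\R^N)$, which embeds in $L^{2s/p}(\R^N)$. Hence $\norm[s]{\nabla v}\le C$. Since $v$ vanishes outside the Lipschitz domain $\Omega$, it lies in $W^{1,s}_0(\Omega)$.
\end{proof}

\subsection{Critical groups at zero}

In this subsection we assume \eqref{h}. The critical groups are
\[
C^k(\Phi,0)=H^k\big(\Phi^0\cap U,\ \Phi^0\cap U\setminus\{0\}\big),
\]
where $U$ is any neighborhood of $0$ and $H^*$ is Alexander--Spanier cohomology over $\Z_2$.

For a symmetric set $M$ not containing $0$, let $\mathsf w\in H^1(M/\Z_2)$ be the characteristic class of the double cover $M\to M/\Z_2$. The cohomological index \cite{FR} is $i(M)=\sup\{k\ge1:\mathsf w^{k-1}\ne0\}$, with $i(\emptyset)=0$. If there is an odd continuous map $M\to M'$, then $i(M)\le i(M')$. On $W^{1,p}_0(\Omega)\setminus\{0\}$ let $\Psi(u)=\norm[p]{\nabla u}^p/\norm[p]{u}^p$, and set $\lambda_0=-\infty$ and
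\begin{equation}\label{lk}
\lambda_k=\inf_{i(M)\ge k}\ \sup_{u\in M}\Psi(u),\qquad k\ge1.
\end{equation}
We use three known facts.
\begin{enumerate}
\item[(E1)] We have $0<\lambda_1<\lambda_2\le\dots\to\infty$, and the minimizers of $\Psi$ are the multiples of one positive function \cite{Li,PAO}.
\item[(E2)] If $\lambda_k<\lambda_{k+1}$, then $i(\{\Psi<\lambda_{k+1}\})=k$ \cite[Propositions 3.52 and 3.53]{PAO}.
\item[(E3)] If $k\ge1$ and $\lambda_k<\lambda_{k+1}$, then $\{\Psi\le\lambda_k\}$ contains a symmetric set $M_k$ of index $k$ that is compact in $W^{1,p}_0(\Omega)$ and bounded in $L^\infty(\Omega)$ \cite[Theorem 2.3]{DL}.
\end{enumerate}

First we localize in $t$. Given $\delta>0$, take an odd $\vartheta\in C^1(\R)$ with $0\le\vartheta'\le1$, $|\vartheta|\le\delta$ and $\vartheta(t)=t$ for $|t|\le\delta/2$. Let $\widetilde\Phi$ be the functional obtained from $\Phi$ by replacing $G(x,t)$ with $G(x,\vartheta(t))$. The following is a version of \cite[Lemma 2.6]{PS}.

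\begin{lemma}\label{trunc}
If $0$ is an isolated critical point of $\Phi$, then it is one of $\widetilde\Phi$, and the two functionals have isomorphic critical groups at $0$.
\end{lemma}

\begin{proof}
Let $\Phi_\tau=(1-\tau)\Phi+\tau\widetilde\Phi$, $\tau\in[0,1]$. By Proposition \ref{sup}, for small $\eps$ each critical point of any $\Phi_\tau$ in $B_\eps$ satisfies $|u|\le\delta/2$. It is then a critical point of $\Phi$, so it is $0$ if $\eps$ is small enough. Each $\Phi_\tau$ satisfies the Palais--Smale condition in $B_\eps$ by Lemma \ref{PS}, and $\tau\mapsto\Phi_\tau$ is continuous in $C^1(B_\eps)$. Under these three conditions the critical groups do not depend on $\tau$, see \cite{CH} and \cite[Proposition 2.5]{PS}.
\end{proof}

Next we give a variant of the cohomological local splitting of \cite{DLP,PAO} in which cones are not needed.

\begin{proposition}\label{split}
Let $0$ be an isolated critical point of $J\in C^1(W)$ with $J(0)=0$, and put $A_\eps=\{J<0\}\cap B_\eps$. Suppose that $A_\eps\subset Y\subset W\setminus\{0\}$ for small $\eps$. Then $C^k(J,0)\ne0$ if one of the following holds:
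\begin{enumerate}
\item[(i)] $k\ge1$, and some reduced class $\xi\in\widetilde H^{k-1}(Y)$ has nonzero restriction to $A_\eps$ for all small $\eps$;
\item[(ii)] $k\ge0$, $Y$ is symmetric, $i(Y)\le k$, and every $A_\eps$ contains a symmetric set of index at least $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\eps_0$ such that $A_{2\eps_0}\subset Y$ and $0$ is the only critical point in $B_{2\eps_0}$. Let $U=J^0\cap B_{\eps_0}$. Multiplying a pseudo-gradient field by a sufficiently small positive continuous function, we get a continuous $V:U\setminus\{0\}\to B_{\eps_0}$ with $J(u-sV(u))<J(u)$ for $0<s\le1$. Thus $\eta(u)=u-V(u)$ maps $U\setminus\{0\}$ into $Y$. For $\eps\le\eps_0$, its restriction to $A_\eps$ is homotopic in $Y$ to the inclusion.

(i) If $C^k(J,0)=0$, the exact sequence of $(U,U\setminus\{0\})$ shows that $\eta^*\xi$ extends to a class $\zeta\in\widetilde H^{k-1}(U)$. Points are taut for Alexander--Spanier cohomology \cite[Section 6.6]{Sp}, so $\zeta$ vanishes on $U\cap B_\eps$ for small $\eps$. Then $\xi|_{A_\eps}=\zeta|_{A_\eps}=0$, a contradiction.

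(ii) If $k=0$, then $Y=\emptyset$, so $U=\{0\}$ and $C^0(J,0)\cong\Z_2$. If $k\ge1$, consider the Gysin sequence
\[
H^{k-1}(Y)\xrightarrow{\ \tr\ }H^{k-1}(Y/\Z_2)\xrightarrow{\ \smile\,\mathsf w\ }H^k(Y/\Z_2).
\]
Since $\mathsf w^k=0$, we have $\mathsf w^{k-1}=\tr\xi$ for some $\xi$. If $M\subset Y$ is symmetric and $i(M)\ge k$, naturality gives $\tr(\xi|_M)\ne0$. The transfer vanishes on constants, so $\xi|_M\ne0$ in reduced cohomology, and (i) applies.
\end{proof}

As in \cite{DL}, we use the map $Tu=(-\Delta_p)^{-1}(|u|^{p-2}u)$. It is odd, positively homogeneous and continuous from $L^p(\Omega)$ to $W^{1,p}_0(\Omega)$.

\begin{lemma}\label{T}
For $u\in W^{1,p}_0(\Omega)\setminus\{0\}$ we have $\Psi(Tu)\le\Psi(u)$. If equality holds, then $Tu$ is a multiple of $u$, and $u$ is a $\Psi(u)$-eigenfunction.
\end{lemma}

\begin{proof}
Testing the equation for $v=Tu$ with $v$ and with $u$ gives
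\[
\norm[p]{\nabla v}^p\le\norm[p]{u}^{p-1}\norm[p]{v},\qquad\norm[p]{u}^p\le\norm[p]{\nabla v}^{p-1}\norm[p]{\nabla u}.
\]
Hence $\norm[p]{\nabla v}/\norm[p]{v}\le(\norm[p]{u}/\norm[p]{\nabla v})^{p-1}\le\norm[p]{\nabla u}/\norm[p]{u}$. Equality in the first H\"older inequality forces $v$ to be a positive multiple of $u$.
\end{proof}

\begin{theorem}[Critical groups at $0$]\label{groups}
Let $0$ be an isolated critical point of $\Phi$. If $\lambda\notin\{\lambda_k\}_{k\ge1}$, or if one of the conditions {\rm(2)--(4)} of Theorem \ref{main} holds, then $C^k(\Phi,0)\ne0$ for some $k$.
\end{theorem}

\begin{proof}
We apply Proposition \ref{split}(ii) to $J=\Phi$ or, by Lemma \ref{trunc}, to $J=\widetilde\Phi$. For both functionals, \eqref{h} gives
\begin{equation}\label{expn}
J(u)=\frac1p\big(\norm[p]{\nabla u}^p-\lambda\norm[p]{u}^p\big)+Q_0(u)+o\big(\norm[p]{\nabla u}^p\big)\quad\text{as }\norm{u}\to0.
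\end{equation}
Let $Y_k=W\cap\{\Psi<\lambda_{k+1}\}$. When $\lambda_k<\lambda_{k+1}$, we have $i(Y_k)\le k$ by (E2), and the following two statements hold.
\begin{enumerate}
\item[($\alpha$)] If $\lambda<\lambda_{k+1}$, then $A_\eps\subset Y_k$ for small $\eps$.
\item[($\beta$)] If $\lambda>\lambda_k$, then every $A_\eps$ contains a symmetric set of index at least $k$.
\end{enumerate}
Statement ($\alpha$) follows from \eqref{expn} and $Q_0\ge0$. For ($\beta$) we may take $k\ge1$. A partition of unity on $M_k$ gives a continuous map $\pi$ from $M_k$ into a finite dimensional subspace of $C_0^\infty(\Omega)$ that is as close to the identity in $W^{1,p}_0(\Omega)$ as we wish. Replacing $\pi$ by its odd part, we get a compact symmetric set $M=\pi(M_k)\subset W$ with $i(M)\ge k$ and $\Psi<\lambda$ on $M$. By \eqref{expn}, $tM\subset A_\eps$ for small $t>0$.

If $\lambda_k<\lambda<\lambda_{k+1}$, then ($\alpha$) and ($\beta$) give $C^k(\Phi,0)\ne0$. So let $\lambda\in\{\lambda_k\}_{k\ge1}$.

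\smallskip\noindent
$\bullet$ {\em Case} (2). The functional $J=\widetilde\Phi$ is even, so the sets $A_\eps$ are symmetric. Their index is nondecreasing in $\eps$, and it is finite for small $\eps$ by ($\alpha$). It therefore equals a constant $k$ on some interval $(0,\eps_1]$. Take $Y=A_{\eps_1}$.

\smallskip\noindent
$\bullet$ {\em Case} (3). Choose $k\ge0$ with $\lambda_k<\lambda=\lambda_{k+1}$, so that ($\beta$) applies. If $b=0$, then $\{\widetilde\Phi<0\}\subset Y_k$, and we take $J=\widetilde\Phi$ and $Y=Y_k$. Otherwise take $J=\Phi$ and
\[
Y=\{u\in W\setminus\{0\}:\Psi(Tu)<\lambda\}.
\]
The odd map $T$ shows that $i(Y)\le k$. Suppose that there are $u_n\to0$ with $\Phi(u_n)<0$ and $u_n\notin Y$. Put $t_n=\norm[p]{\nabla u_n}$ and $v_n=u_n/t_n$. Since $G(x,t)\le b(x)|t|^q+C|t|^r$ for all $t$,
\[
\frac{t_n^p}p\big(1-\lambda\norm[p]{v_n}^p\big)+t_n^q\,Q_b(v_n)\le Ct_n^r.
\]
The first term is nonnegative because $\Psi(v_n)\ge\Psi(Tv_n)\ge\lambda$, and $Q_b(v_n)\ge-C$. Hence $\lambda\norm[p]{v_n}^p\to1$ and $\limsup Q_b(v_n)\le0$. Along a subsequence, $v_n\to\varphi\ne0$ weakly in $W^{1,p}_0(\Omega)$ and strongly in $L^q(\Omega)$. Then $\Psi(\varphi)\le\lambda\le\Psi(T\varphi)$, so $\varphi$ is a $\lambda$-eigenfunction by Lemma \ref{T}. Weak lower semicontinuity gives $Q_b(\varphi)\le0$, a contradiction. Thus $A_\eps\subset Y$ for small $\eps$.

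\smallskip\noindent
$\bullet$ {\em Case} (4). Choose $k\ge1$ with $\lambda_k=\lambda<\lambda_{k+1}$. Take $J=\Phi$ and $Y=Y_k$, so that ($\alpha$) applies. By Proposition \ref{grad}, $M=T(M_k)$ is bounded in $W^{1,s}_0(\Omega)\cap L^\infty(\Omega)$ for some $s>q$. By interpolation, $T$ is continuous from $M_k$ to $W^{1,q}_0(\Omega)$. So $M$ is compact in $W$ and $i(M)\ge k$. For small $t>0$ and all $v\in M$,
\[
\Phi(tv)\le\frac{t^p}p\norm[p]{v}^p\big(\Psi(v)-\lambda\big)+t^q\,Q_b(v).
\]
By Lemma \ref{T}, $\Psi\le\lambda$ on $M$, with equality only at $\lambda$-eigenfunctions. Hence $\Phi(tv)<0$ if $Q_b(v)<0$. On the compact set $M\cap\{Q_b\ge0\}$ we have $\Psi<\lambda$, so there $\Phi(tv)\le-\kappa t^p+Ct^q$. Thus $tM\subset A_\eps$ for small $t>0$.
\end{proof}

\begin{remark}\label{vanish}
Some condition is needed in Theorem \ref{groups}. Let $p=2$, $a=0$ and $h(x,t)=|t|^{\sigma-1}$. Let $\lambda$ be a simple eigenvalue whose eigenfunction satisfies $\int_\Omega|\varphi|^{\sigma-1}\varphi\,dx\ne0$. The Lyapunov--Schmidt reduction of $\Phi$ to $\R\varphi$ is then strictly monotone near $0$, so all critical groups vanish by the shifting theorem \cite{Ch}. They still vanish if $h$ is cut off for large $|t|$, but then Corollary \ref{cor}(a) gives infinitely many solutions.
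\end{remark}

\subsection{Growth of the minimax levels}

In this subsection and the next we assume only \eqref{exp} and \eqref{hw}. We begin with the width estimate.

\begin{proposition}\label{width}
Let $1<m<r$ and $\theta:=1/m-1/r<1/N$. There is $C>0$ such that for every $k\ge1$ there is an odd continuous map $\pi_k:W^{1,m}_0(\Omega)\to\R^{k-1}$ with
\[
\pi_k(u)=0\quad\Longrightarrow\quad\norm[r]{u}\le Ck^{-1/N}\norm[m]{\nabla u}.
\]
\end{proposition}

\begin{proof}
Let $0\le n<d$ be integers. For $z\in\R^d$, let $z^*$ be the $(n+1)$-th largest of the numbers $|z_i|$, and set
\[
y_i=(|z_i|-z^*)^+\sgn z_i,\qquad S_{d,n}(z)=\Big(\sum_{i=1}^di^{\,l}y_i\Big)_{0\le l<n}\in\R^n.
\]
The map $S_{d,n}$ is odd and continuous, and at most $n$ of the $y_i$ are nonzero. By Vandermonde's determinant, $S_{d,n}(z)=0$ implies $y=0$. In that case $|z|_\infty=z^*\le(n+1)^{-1/m}|z|_m$, and interpolation gives
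\begin{equation}\label{flat}
S_{d,n}(z)=0\quad\Longrightarrow\quad|z|_r\le(n+1)^{-\theta}|z|_m.
\end{equation}

After a translation and a scaling, $\Omega\subset(0,1)^N$. Extend $u$ by zero. Let $E_ju$ be the function obtained by averaging $u$ over the dyadic cubes of side $2^{-j}$, and let $u_j=E_{j+1}u-E_ju$. By Poincar\'e's inequality, $E_ju\to u$ in $L^m$ and $\norm[m]{u_j}\le C2^{-j}\norm[m]{\nabla u}$. Let $z^j(u)\in\R^{d_j}$ be the vector of values of $u_j$ on the $d_j=2^{(j+1)N}$ cubes of side $2^{-j-1}$.

Fix $\nu>0$ with $(N+\nu)\theta<1$. For an integer $L\ge0$, put $n_j=\lfloor2^{LN-\nu(j-L)}\rfloor$, $j\ge L$, and impose the conditions
\begin{equation}\label{cond}
E_Lu=0,\qquad S_{d_j,n_j}(z^j(u))=0\quad\forall j\ge L.
\end{equation}
These are $2^{LN}+\sum_jn_j\le C_*2^{LN}$ scalar equations, each odd and continuous in $u$, where $C_*$ does not depend on $L$. If they hold, then $u=\sum_{j\ge L}u_j$, and \eqref{flat} gives
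\[
\norm[r]{u_j}\le\Big(\frac{d_j}{n_j+1}\Big)^\theta\norm[m]{u_j}\le C\,2^{-L}\,2^{-(j-L)(1-(N+\nu)\theta)}\norm[m]{\nabla u}.
\]
Summing over $j$ gives $\norm[r]{u}\le C2^{-L}\norm[m]{\nabla u}$. For $k>C_*$, take the largest $L$ with $C_*2^{LN}<k$, and let $\pi_k$ consist of the left sides of \eqref{cond}, completed by zeros. For $k\le C_*$, take $\pi_k=0$ and use the Sobolev inequality.
\end{proof}

By \eqref{K} we can fix $R_0>0$ such that $\Phi\le0$ on the symmetric set
\[
Z=\Big\{u\in W:D(u)\le\frac1{2r}\norm[r]{u}^r,\ \norm[r]{u}\ge R_0\Big\}.
\]
Since $D(tu)\le t^qD(u)$ for $t\ge1$ and $q<r$, we have $tZ\subset Z$ for $t\ge1$. Likewise, any compact subset of $W\setminus\{0\}$ is mapped into $Z$ by a large dilation. Let $\B^k$ be the closed unit ball of $\R^k$, and set
\[
\Gamma_k=\big\{\gamma\in C(\B^k,W):\gamma\text{ is odd},\ \gamma(\partial\B^k)\subset Z\big\},\qquad c_k=\inf_{\gamma\in\Gamma_k}\ \max_{\B^k}\,\Phi\circ\gamma.
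\]
Large multiples of injective linear maps belong to $\Gamma_k$, so $0\le c_k<\infty$.

\begin{proposition}[Growth of $c_k$]\label{growth}
Let $\beta=\ell r/(N(r-\ell))$. Then $c_k\ge\kappa k^\beta-C$ for all $k$.
\end{proposition}

\begin{proof}
Take $m=p$ if $\ell=p$, and take $m$ from \eqref{A} if $\ell=q$. In both cases $1/m-1/r<1/N$, $W\hookrightarrow W^{1,m}_0(\Omega)$ and $D(u)\ge\kappa\norm[m]{\nabla u}^\ell$. In the second case this follows from H\"older's inequality.

Let $\gamma\in\Gamma_k$, and let $O$ be the set of $y\in\B^k$ such that $\gamma(y)=0$ or $D(\gamma(y))>\frac2r\norm[r]{\gamma(y)}^r$. The last inequality holds whenever $\gamma(y)$ is small and nonzero, because $D(u)\ge\kappa\norm[r]{u}^p$. It fails near $\partial\B^k$ by the definition of $Z$. So $O$ is a bounded symmetric open neighborhood of $0$ in $\R^k$. By the Borsuk--Ulam theorem, $\pi_k(\gamma(y))=0$ for some $y\in\partial O$. The function $u=\gamma(y)$ is nonzero and satisfies
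\[
\frac2r\norm[r]{u}^r=D(u)\ge\kappa\norm[m]{\nabla u}^\ell\ge\kappa k^{\ell/N}\norm[r]{u}^\ell.
\]
Hence $\norm[r]{u}^r\ge\kappa k^\beta$, and $\Phi(u)=\frac1r\norm[r]{u}^r-K(u)\ge\kappa k^\beta-C$ by \eqref{K}.
\end{proof}

\begin{remark}
The exponent $\beta$ is optimal if $\ell=q$, and also if $a$ vanishes on some ball. Indeed, take $k$ disjointly supported copies of a fixed bump of size comparable to $k^{-1/N}$, placed in that ball in the second case. The functional $D(u)-\frac1{2r}\norm[r]{u}^r$ is at most $Ck^{\beta-1}$ on the multiples of each bump. So $\Phi\le Ck^\beta$ on their span, and $c_k\le Ck^\beta$.
\end{remark}

\subsection{Solutions of high energy}

Although $\Phi(u)-\Phi(-u)$ may be unbounded on $\Phi^c$, it can be controlled after a radial correction.

\begin{lemma}\label{radial}
There is $C_1>0$ with the following property. For each $c\ge1$ there is an odd continuous map $\Lambda_c:W\to W$ such that $\Lambda_c(Z)\subset Z$ and
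\[
\Phi(\pm\Lambda_c(u))\le c+\omega(C_1c^{1/r})\qquad\forall u\in\Phi^c.
\]
\end{lemma}

\begin{proof}
We claim that, for a large $M$ independent of $c\ge1$, every $u\in\Phi^c$ with $\norm[r]{u}^r\ge Mc$ satisfies
\begin{equation}\label{out}
\Phi(tu)\le c\quad\forall t\ge1,\qquad\Phi(\pm2u)\le0.
\end{equation}
If $\kappa_0M>q+C_0$, then by \eqref{AR} the derivative of $t\mapsto\Phi(tu)$ is negative at every $t\ge1$ where $\Phi(tu)\le c$. This gives the first assertion. The second follows, for large $M$, from \eqref{K} and
\[
\Phi(\pm2u)\le2^qc-\frac{2^r-2^q}r\norm[r]{u}^r+2^q|K(u)|+|K(\pm2u)|.
\]

Now set $\Lambda_c(u)=\tau(u)u$, where $\tau(u)=\min\{2,\max\{1,\norm[r]{u}^r/(Mc)\}\}$, and let $C_1=2(2M)^{1/r}$. Let $u\in\Phi^c$. If $\norm[r]{u}^r\ge2Mc$, then $\Lambda_c(u)=2u$ and \eqref{out} applies. Otherwise $\norm[r]{\Lambda_c(u)}\le C_1c^{1/r}$, and $\Phi(\Lambda_c(u))\le c$ either because $\tau(u)=1$ or by \eqref{out}. The bound for $\Phi(-\Lambda_c(u))$ then follows from the definition of $\omega$.
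\end{proof}

\begin{lemma}\label{step}
If $c>\max\{c_k,1\}$ and $\Phi$ has no critical value in $[c,\infty)$, then
\[
c_{k+1}\le c+\omega(C_1c^{1/r}).
\]
\end{lemma}

\begin{proof}
Take $\gamma\in\Gamma_k$ with values in $\Phi^c$. By Baire's theorem, some $e\in W$ lies outside the $\sigma$-compact set $\{t\gamma(y):t\in\R,\ y\in\partial\B^k\}$. The segments joining $\gamma(\partial\B^k)$ to $e$ avoid $0$, so a large dilation maps them into $Z$. Since $tZ\subset Z$ for $t\ge1$, the map $\gamma|_{\partial\B^k}$ is null-homotopic in $Z$. It therefore extends to a map from the upper hemisphere of $\partial\B^{k+1}$ into $Z\subset\Phi^c$.

We now have a map from the boundary of the upper half of $\B^{k+1}$ into $\Phi^c$. By Lemma \ref{PS} and the deformation lemma \cite{Ch}, $\Phi^c$ is a retract of $W$. So this map extends to the whole upper half ball, with values in $\Phi^c$. Extending by oddness gives $\widetilde\gamma\in\Gamma_{k+1}$ whose values lie in $\Phi^c\cup(-\Phi^c)$. Then $\Lambda_c\circ\widetilde\gamma\in\Gamma_{k+1}$, and Lemma \ref{radial} gives the conclusion.
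\end{proof}

\begin{proof}[Proof of Theorem \ref{mult}]
Suppose that the critical values of $\Phi$ are bounded above. Fix $\alpha>\max\{c_1,1\}$ larger than all of them. For $L\ge\alpha$ put $d=1+\omega(C_1L^{1/r})$. Since $\omega$ is nondecreasing, Lemma \ref{step} and induction give
\[
c_{j+1}<\alpha+jd\qquad\text{whenever }j\ge0\text{ and }\alpha+jd\le L.
\]
For $j=\lfloor(L-\alpha)/d\rfloor$ we get $c_{j+1}<L$. Proposition \ref{growth} then yields
\[
\frac{L-\alpha}d<j+1\le CL^{1/\beta}.
\]
Since $1-1/\beta=\mu/r>0$, it follows that $\omega(C_1L^{1/r})\ge\kappa L^{\mu/r}$ for all large $L$. Hence $\liminf_{R\to\infty}R^{-\mu}\omega(R)>0$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In case (a), $|H(x,t)-H(x,-t)|\le\eps|t|^\mu+C_\eps$ for every $\eps>0$, so $\omega(R)=o(R^\mu)$ by H\"older's inequality. Case (b) is contained in (a), because $|H(x,t)|\le C(1+|t|^\rho)$ and $\rho<\mu$.

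For (c), write $\omega_h$ for $\omega$. For fixed $R$, the map $h\mapsto\omega_h(R)$ is continuous on $X$. So the set
\[
\bigcap_{n\ge1}\ \bigcup_{R>n}\ \big\{h\in X:\omega_h(R)<R^\mu/n\big\}
\]
is a $G_\delta$, and Theorem \ref{mult} applies to all its elements. It contains every $h\in X$ that vanishes for large $|t|$, since $\omega_h$ is then bounded. Such functions are dense in $X$.
\end{proof}

\subsection{Proof of Theorem \ref{main} completed}

Case (5) is contained in Theorem \ref{mult}. In the other cases, suppose that $0$ is the only critical point of $\Phi$. We first show, as in \cite{PS}, that
\begin{equation}\label{zero}
C^k(\Phi,0)=0\qquad\forall k.
\end{equation}
Fix $\alpha<-C_0/q$. For $u\ne0$ we have $\Phi(tu)\to-\infty$ as $t\to\infty$. By \eqref{AR}, each ray from $0$ crosses the level $\alpha$ exactly once, and transversally. So $\Phi^\alpha$ is homotopy equivalent to the unit sphere of $W$, which is contractible. By Lemma \ref{PS} and the second deformation lemma \cite{Ch}, $W$ deformation retracts onto $\Phi^0$, and $\Phi^0\setminus\{0\}$ deformation retracts onto $\Phi^\alpha$. Thus $\Phi^0$ and $\Phi^0\setminus\{0\}$ are both contractible, which gives \eqref{zero}.

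This contradicts Theorem \ref{groups}, except in case (1) with $\lambda=\lambda_1$. In that case, note that the functionals $\Phi_\pm$ satisfy the Palais--Smale condition, are unbounded below, and have no critical point other than $0$. By the mountain pass theorem in the form of \cite{PuS}, $0$ is not a local minimizer of either. Since $\Phi(\pm u^\pm)\le\Phi_\pm(u)$ and $\norm{u^\pm}\le\norm{u}$, each set $A_\eps=\{\Phi<0\}\cap B_\eps$ contains both a nonnegative and a nonpositive function.

On the other hand, (E1) and the compactness of the Sobolev embedding give $\inf\Psi>\lambda_1$ on the hyperplane $\{\int_\Omega u\,dx=0\}$. By \eqref{expn},
\[
A_\eps\subset Y:=\Big\{u\in W:\int_\Omega u\,dx\ne0\Big\}
\]
for small $\eps$. The sign of $\int_\Omega u\,dx$ defines a class in $\widetilde H^0(Y)$ with nonzero restriction to each of these sets $A_\eps$. Proposition \ref{split}(i) gives $C^1(\Phi,0)\ne0$, contradicting \eqref{zero}. \qed

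\begin{remark}\label{compare}
The first two cases of \cite[Theorem 1.1]{PS} are contained in our cases (1) and (3). Its third case is contained in (4). Indeed, $q/p<1+1/N$ implies $q<Np/(N-1)$. By homogeneity, Proposition \ref{sup} with $a=0$ shows that the $\lambda$-eigenfunctions with $\norm[r]{\varphi}=1$ are bounded in $L^\infty(\Omega)$. Hence their $L^q$ norms are bounded away from zero, and they are bounded in $W^{1,q}_0(\Omega)$ by Proposition \ref{grad}. So $Q_b<0$ on them for a large constant $b$. Thus it suffices that $G(x,t)/|t|^q\to+\infty$ as $t\to0$ uniformly in $x$, which holds if $G\ge c|t|^s$ with $s<q$.

If $a>0$ almost everywhere and $\lambda\ge\lambda_1$, then $Q_0$ has a positive minimum on the weakly compact set $\{\norm[p]{u}=1,\ \Psi(u)\le\lambda\}$. A small positive constant $b$ is then admissible in (3). In particular, if $a>0$ almost everywhere and $\sigma>q$, problem \eqref{P} has a nontrivial solution for every $\lambda\in\R$ and every $h$ satisfying \eqref{h}.
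\end{remark}

\begin{thebibliography}{99}

\bibitem{Ba} A. Bahri, {\em Topological results on a certain class of functionals and application}, J. Funct. Anal. {\bf 41} (1981), 397--427.

\bibitem{BB} A. Bahri, H. Berestycki, {\em A perturbation method in critical point theory and applications}, Trans. Amer. Math. Soc. {\bf 267} (1981), 1--32.

\bibitem{BL} A. Bahri, P.-L. Lions, {\em Morse index of some min-max critical points. I. Application to multiplicity results}, Comm. Pure Appl. Math. {\bf 41} (1988), 1027--1037.

\bibitem{Bo} V. Bobkov, {\em On the generalized Fredholm alternative for the $p$-Laplacian with resonant subhomogeneous terms}, arXiv:2609.25768.

\bibitem{CPS} A.M. Candela, G. Palmieri, A. Salvatore, {\em Infinitely many solutions for quasilinear elliptic equations with lack of symmetry}, Nonlinear Anal. {\bf 172} (2018), 141--162.

\bibitem{CaS} A.M. Candela, A. Salvatore, {\em Infinitely many solutions for some nonlinear supercritical problems with break of symmetry}, Opuscula Math. {\bf 39} (2019), 175--194.

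\bibitem{Ch} K.C. Chang, {\em Infinite dimensional Morse theory and multiple solution problems}, Birkh\"auser, Boston, 1993.

\bibitem{CS} F. Colasuonno, M. Squassina, {\em Eigenvalues for double phase variational integrals}, Ann. Mat. Pura Appl. {\bf 195} (2016), 1917--1959.

\bibitem{CM} M. Colombo, G. Mingione, {\em Regularity for double phase variational problems}, Arch. Ration. Mech. Anal. {\bf 215} (2015), 443--496.

\bibitem{CH} J.-N. Corvellec, A. Hantoute, {\em Homotopical stability of isolated critical points of continuous functionals}, Set-Valued Anal. {\bf 10} (2002), 143--164.

\bibitem{CGHW} \'A. Crespo-Blanco, L. Gasi\'nski, P. Harjulehto, P. Winkert, {\em A new class of double phase variable exponent problems: existence and uniqueness}, J. Differential Equations {\bf 323} (2022), 182--228.

\bibitem{DL} M. Degiovanni, S. Lancelotti, {\em Linking solutions for $p$-Laplace equations with nonlinearity at critical growth}, J. Funct. Anal. {\bf 256} (2009), 3643--3659.

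\bibitem{DLP} M. Degiovanni, S. Lancelotti, K. Perera, {\em Nontrivial solutions of $p$-superlinear $p$-Laplacian problems via a cohomological local splitting}, Commun. Contemp. Math. {\bf 12} (2010), 475--486.

\bibitem{DHM} R.A. DeVore, R. Howard, C. Micchelli, {\em Optimal nonlinear approximation}, Manuscripta Math. {\bf 63} (1989), 469--478.

\bibitem{DKLT} R.A. DeVore, G. Kyriazis, D. Leviatan, V.M. Tikhomirov, {\em Wavelet compression and nonlinear $n$-widths}, Adv. Comput. Math. {\bf 1} (1993), 197--214.

\bibitem{FR} E.R. Fadell, P.H. Rabinowitz, {\em Generalized cohomological index theories for Lie group actions with an application to bifurcation questions for Hamiltonian systems}, Invent. Math. {\bf 45} (1978), 139--174.

\bibitem{LL} C. Li, S. Li, {\em A proof for the conjecture on superlinear problems with Ambrosetti--Rabinowitz condition}, arXiv:2601.14825.

\bibitem{Li} P. Lindqvist, {\em On the equation $\divg(|\nabla u|^{p-2}\nabla u)+\lambda|u|^{p-2}u=0$}, Proc. Amer. Math. Soc. {\bf 109} (1990), 157--164.

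\bibitem{LG} D. Liu, D. Geng, {\em Infinitely many solutions for the $p$-Laplace equations with nonsymmetric perturbations}, Electron. J. Differential Equations {\bf 2008}, No. 101, 1--7.

\bibitem{LD} W. Liu, G. Dai, {\em Existence and multiplicity results for double phase problem}, J. Differential Equations {\bf 265} (2018), 4311--4334.

\bibitem{Ma} P. Marcellini, {\em Regularity and existence of solutions of elliptic equations with $p,q$-growth conditions}, J. Differential Equations {\bf 90} (1991), 1--30.

\bibitem{MP} R. Molle, D. Passaseo, {\em Infinitely many solutions for elliptic equations with non-symmetric nonlinearities}, arXiv:2112.02298.

\bibitem{PVV} N.S. Papageorgiou, C. Vetro, F. Vetro, {\em Divergent sequence of nontrivial solutions for superlinear double phase problems}, Asymptot. Anal. {\bf 134} (2023), 183--192.

\bibitem{PAO} K. Perera, R.P. Agarwal, D. O'Regan, {\em Morse theoretic aspects of $p$-Laplacian type operators}, Math. Surveys Monogr. 161, Amer. Math. Soc., Providence, RI, 2010.

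\bibitem{PS} K. Perera, M. Squassina, {\em Existence results for double-phase problems via Morse theory}, Commun. Contemp. Math. {\bf 20} (2018), 1750023; arXiv:1607.03609.

\bibitem{PuS} P. Pucci, J. Serrin, {\em A mountain pass theorem}, J. Differential Equations {\bf 60} (1985), 142--149.

\bibitem{Ra} P.H. Rabinowitz, {\em Multiple critical points of perturbed symmetric functionals}, Trans. Amer. Math. Soc. {\bf 272} (1982), 753--769.

\bibitem{Sa} G. Savar\'e, {\em Regularity results for elliptic equations in Lipschitz domains}, J. Funct. Anal. {\bf 152} (1998), 176--201.

\bibitem{Sp} E.H. Spanier, {\em Algebraic topology}, McGraw-Hill, New York, 1966.

\bibitem{Ste} M.I. Stesin, {\em Aleksandrov widths of finite-dimensional sets and of classes of smooth functions}, Dokl. Akad. Nauk SSSR {\bf 220} (1975), 1278--1281.

\bibitem{Str} M. Struwe, {\em Infinitely many critical points for functionals which are not even and applications to superlinear boundary value problems}, Manuscripta Math. {\bf 32} (1980), 335--364.

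\bibitem{Ta} K. Tanaka, {\em Morse indices at critical points related to the symmetric mountain pass theorem and applications}, Comm. Partial Differential Equations {\bf 14} (1989), 99--128.

\bibitem{Zh} V.V. Zhikov, {\em Averaging of functionals of the calculus of variations and elasticity theory}, Izv. Akad. Nauk SSSR Ser. Mat. {\bf 50} (1986), 675--710.

\end{thebibliography}

\end{document}
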